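\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\hh}{\mathfrak{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HHe}{\mathcal{H}_{\mathrm{eff}}}
\newcommand{\Eqc}{E_{\mathrm{qc}}}
\newcommand{\bs}{\underline{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Quasi-Classical Limit without Localization]{A Short Proof of the Quasi-Classical Limit without Localization}
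\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Correggi and Falconi on the quasi-classical limit of the ground state energy of $N$ particles coupled to a Nelson or polaron field. It rests on a change of the creation operator, of norm $\sqrt{\eps}$ per mode, after which the field can be replaced by a classical one with no loss of zero-point energy. No localization, block modes or semiclassical measures are needed. For the polaron the method gives an error $O(\sqrt{\eps})$, for any $N$ and a general potential. We also give an elementary proof of the resolvent convergence of the effective Hamiltonians, and show that for continuous modes it need not hold in norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An atom in a laser beam, or an electron in a polar crystal, interacts with a quantized field. When the field carries many quanta, it is usually replaced by a classical one, which acts on the particles as an external potential. The limit in which this becomes exact, while the particles stay quantum, is called \emph{quasi-classical}.

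Correggi and Falconi \cite{CF18} studied this limit for the Hamiltonians
\begin{equation}\label{eq:H}
\boxed{H_\eps=\HH_0+\dG(\omega)+I(\lambda),\qquad
I(\lambda)=\sum_{j=1}^N\big(a^\dagger(\lambda_{x_j})+a(\lambda_{x_j})\big).}
\end{equation}
Here $\HH_0=-\Delta+U$ acts on $L^2(\R^{dN})$, the field energy is $\dG(\omega)=\int\omega(k)a^\dagger(k)a(k)\,\diff k$, and $f_x(k):=e^{-ik\cdot x}f(k)$. The small parameter $\eps\in(0,1]$ enters through
\begin{equation}\label{eq:ccr}
\boxed{[a(f),a^\dagger(g)]=\eps\scp{f}{g}.}
\end{equation}
The potential need not be confining. As in \cite{CF18}, we only ask that
\begin{equation}\label{A1}\tag{{\bf A}1}
U=U_++U_\ll,\qquad 0\le U_+\in L^2_{\mathrm{loc}},\qquad U_\ll\text{ real and infinitesimally $\Delta$-bounded}.
\end{equation}
There are three models, with one-boson space $\hh$:
\begin{itemize}
\item[(D)] {\bf discrete modes}: $\hh=\ell^2(\Z^d)$, $k$ runs over a sequence $k_n\in\R^d$, $\omega=|k_n|$, $\lambda\in\hh$;
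\item[(N)] {\bf Nelson model}: $\hh=L^2(\R^d)$, $\omega\ge0$, $\lambda\in\hh$; it is \emph{massive} if $\omega\ge c>0$;
\item[(P)] {\bf polaron}: $\hh=L^2(\R^d)$, $d\ge2$, $\omega=1$, $\lambda(k)=|k|^{(1-d)/2}$.
\end{itemize}

Two limits are identified in \cite{CF18}. The first is that of the particle Hamiltonian obtained by averaging over a given state of the field. It involves only product states and turns out to be elementary. The second, \cite[Theorem 2.4]{CF18}, is that of the ground state energy of $H_\eps$. Here one must control states that are entangled and may be spread over all of space. This theorem is our main subject.

The original argument for it is incomplete, as its authors and Olivieri point out in \cite{CFO23}. They prove the theorem there, in a wider setting that includes the Pauli--Fierz model, by means of generalized quasi-classical Wigner measures. Falconi, Olgiati and Rougerie \cite{FOR25} simplified the construction of the measures, for one particle and a regular coupling.

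For one polaron with $U=0$ the statement is the strong coupling limit of Donsker and Varadhan \cite{DV83}. The most elementary proof we know of, and the closest to ours, is that of Lieb and Thomas \cite{LT97}. It has four steps: an ultraviolet cutoff, localization of the electron, reduction to finitely many block modes, and a lower bound by coherent states. Its extensions to $N$ electrons \cite{AL13,Wel13,AH16} also split the electrons into clusters and decouple the clusters from each other.

The two middle steps are needed because coherent states represent $a^\dagger a$ by $|\zeta|^2-\eps$. An energy $\eps$ is lost in every mode, however far it is from the particles, so the number of modes has to be controlled. We avoid this loss by replacing, in each mode,
\[
a^\dagger|p\rangle=\sqrt{\eps(p+1)}\,|p+1\rangle
\qquad\text{with}\qquad
b^\dagger|p\rangle=\sqrt{\eps p}\,|p+1\rangle .
\]
Like $a^\dagger$, the operator $b^\dagger$ can be realized as multiplication by $\bar\zeta$. But $bb^\dagger=a^\dagger a$, so that $|\zeta|^2$ now represents the field energy \emph{exactly}. The error, of size $\|a-b\|=\sqrt\eps$, has moved to the interaction, where it is multiplied by the coupling of the mode to the particles. For modes localized in space and a regular form factor, the moduli of these couplings have a bounded sum, wherever the particles are.

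Localization, block modes and clusters thus disappear. What remains is the commutator bound of Lieb and Yamazaki \cite{LY58}, which is needed anyway to define the polaron, one explicit lemma, and a Fourier series. The same proof serves both continuous models, all $N$ and all $U$.

The results are stated in Sect.~\ref{sec:main}. The ground state theorem is proved in Sects.~\ref{sec:lemma} and~\ref{sec:gse}, after the standard facts collected in Sect.~\ref{sec:prelim} and in the Appendix. No result of \cite{CF18} is used. We do not discuss the separate construction of trapping potentials in \cite[Sect.~2.5]{CF18}.

\section{Main Results}\label{sec:main}

Let $\FF$ be the bosonic Fock space over $\hh$. A state of the full system is a function $\Psi\in L^2(\R^{dN};\FF)$ of $X=(x_1,\dots,x_N)$. Scalar products are antilinear in the first entry, and $a(f)$ is antilinear in $f$. Operator inequalities are meant in the sense of forms, $\bs$ denotes the bottom of the spectrum, and $\hat f$ is the unitary Fourier transform.

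A classical field $z\in\hh$ gives the potential and the Schr\"odinger operator
\[
V_z(x)=2\Re\scp{\lambda_x}{z},\qquad \HH(z)=\HH_0+\sum_{j=1}^NV_z(x_j).
\]
For a probability measure $\mu$ on $\hh$ we set
\[
V_\mu=\int V_z\,\diff\mu(z),\qquad \HHe(\mu)=\HH_0+\sum_{j=1}^NV_\mu(x_j).
\]
If $\lambda\notin\hh$, these expressions and \eqref{eq:H} are quadratic forms, defined in the usual way by removing a cutoff (Sect.~\ref{sec:prelim}).

\subsection{Effective Hamiltonians}

Let $\Psi_\eps\in\FF$ be normalized and satisfy
\begin{equation}\label{A2}\tag{{\bf A}2}
\sup_\eps\,\scp{\Psi_\eps}{\big(\dG(1)+\dG(\omega)\big)\Psi_\eps}<\infty .
\end{equation}
Following \cite{CF18}, we write $\Psi_\eps\to\mu$ if, as $\eps\to0$ (possibly along a sequence),
\begin{equation}\label{eq:conv}
\scp{\Psi_\eps}{\big(a(g)+a^\dagger(g)\big)\Psi_\eps}\longrightarrow2\Re\int\scp{g}{z}\,\diff\mu(z)
\qquad\text{for all }g\in\hh .
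\end{equation}
Let $\HH_\eps$ be given by the form $\psi\mapsto\scp{\psi\otimes\Psi_\eps}{(\HH_0+I(\lambda))\,\psi\otimes\Psi_\eps}$. Define the \emph{mean field} $z_\eps\in\hh$ by $\scp{g}{z_\eps}=\scp{\Psi_\eps}{a(g)\Psi_\eps}$.

\begin{thm}[Effective Hamiltonian]\label{thm:eff}\mbox{}\\
Assume \eqref{A1}, \eqref{A2} and $\Psi_\eps\to\mu$. In models {\rm(D)} and {\rm(N)}, $\HH_\eps$ and $\HHe(\mu)$ are self-adjoint on the domain of $\HH_0$. In model {\rm(P)} they are self-adjoint with the form domain of $\HH_0$, and $V_\mu$ is infinitesimally form-bounded with respect to $-\Delta$. In all three models
\[
\boxed{\HH_\eps\longrightarrow\HHe(\mu)\quad\text{in strong resolvent sense.}}
\]
The convergence holds in norm resolvent sense in each of the following cases: {\rm(a)} the model is {\rm(D)}; {\rm(b)} $\HH_0$ has compact resolvent; {\rm(c)} $z_\eps$ converges in norm.
\end{thm}

Case (a) is \cite[Theorem 2.1]{CF18}. For (N) and (P), \cite[Theorems 2.2 and 2.3]{CF18} assert norm resolvent convergence with no further hypothesis. That assertion is false.

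\begin{proposition}[Failure of norm convergence]\label{pro:counter}\mbox{}\\
Let $N=1$ and $U=0$, in model {\rm(N)} with $\lambda\ne0$ or in model {\rm(P)}. There are coherent states $\Psi_\eps\to\delta_0$ satisfying \eqref{A2} for which $\HH_\eps$ does not converge to $\HHe(\delta_0)$ in norm resolvent sense.
\end{proposition}

For one particle and dispersion relations growing at least linearly, strong convergence in general and norm convergence for confining $U$ were proved in \cite{BCFF24} by $\Gamma$-convergence.

\subsection{Ground state energy}

Now $\hh=L^2(\R^d)$, and the only assumption on the field is
\begin{equation}\label{A3}\tag{{\bf A}3}
0<\omega<\infty\ \text{ a.e.},\qquad
\|\lambda\|_*^2:=\int_{\R^d}\Big(1+\frac1{\omega(k)}\Big)\frac{|\lambda(k)|^2}{1+|k|^2}\,\diff k<\infty .
\end{equation}
It holds for the massive Nelson model and for the polaron, which are the two cases of \cite[Theorem 2.4]{CF18}. Let $L^2_\omega=\{z\in\hh:\sqrt\omega z\in\hh\}$. Let $\mathscr M_\omega$ be the set of Borel probability measures on $L^2_\omega$ with finite field energy $c(\mu):=\int\|\sqrt\omega z\|^2\,\diff\mu(z)$.

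\begin{thm}[Ground state energy]\label{thm:gse}\mbox{}\\
Assume \eqref{A1} and \eqref{A3}. Then
\begin{equation}\label{eq:gse}
\boxed{\lim_{\eps\to0}\bs(H_\eps)=\Eqc:=\inf_{\mu\in\mathscr M_\omega}\big[\bs(\HHe(\mu))+c(\mu)\big]>-\infty .}
\end{equation}
\end{thm}

\begin{remark}[Massless fields and statistics]\mbox{}\\
Assumption \eqref{A3} also covers massless fields with $\lambda,\omega^{-1/2}\lambda\in L^2$, a case left open in \cite{CF18} and settled in \cite{CFO23}. The proof is unchanged if both sides of \eqref{eq:gse} are restricted to bosonic or fermionic particles. Indeed, the functions $G_n$ below are symmetric in $x_1,\dots,x_N$, and the substitution acts only on the field.
\end{remark}

With another choice of modes, the same lemma gives a rate.

\begin{thm}[Rate for the polaron]\label{thm:rate}\mbox{}\\
Assume \eqref{A1} in model {\rm(P)}. There is $C=C(d,N,U)$ such that, for all $\eps\in(0,1]$,
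\[
\boxed{\Eqc-C\sqrt\eps\le\bs(H_\eps)\le\Eqc .}
\]
\end{thm}

\begin{remark}[Strong coupling]\mbox{}\\
Let $d=3$. In terms of the coupling constant $\alpha=\eps^{-1/2}$, the energy is $\alpha^2\bs(H_\eps)$ and our error is $O(\alpha)$. The error is $O(\alpha^{9/5})$ for one electron in \cite{LT97}. It is $O(\alpha^{42/23})$ for $N$ electrons in \cite{AH16}, where magnetic fields are also allowed. For $N=1$ and $U=0$, the sharp order $O(1)$ is known from the much finer analysis of Brooks and Seiringer \cite{BS22}.
\end{remark}

\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

By \eqref{A1}, $U_\ll$ is also infinitesimally form-bounded \cite[Theorem X.18]{RS75}. We can thus fix $C_0$ such that
\[
\TT:=\HH_0+C_0\ge1+\tfrac12(-\Delta+U_+).
\]
Set $T:=\TT+\dG(\omega)$, and let $\mathscr Q$ be its form domain. Under \eqref{A3} we use the cutoff
\[
S_K=\{k\in(-K,K)^d:\ K^{-1}\le\omega(k)\le K\},\qquad r^K=\one_{S_K}r .
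\]
The following standard result is proved in the Appendix.

\begin{proposition}[Form bounds]\label{pro:form}\mbox{}\\
Assume \eqref{A1} and \eqref{A3}. If $\|r\|_*<\infty$, the form $I(r):=\lim_{K\to\infty}I(r^K)$ exists on $\mathscr Q$, and
\begin{equation}\label{eq:LY}
\pm I(r)\le6N\|r\|_*\,T .
\end{equation}
The form $H_\eps$ is closed on $\mathscr Q$, and $T\le2H_\eps+C$ with $C$ independent of $\eps$.
\end{proposition}

In particular,
\begin{equation}\label{eq:tail}
\pm I(\lambda-\lambda^K)\le\delta_KT,\qquad \delta_K:=6N\|\lambda-\lambda^K\|_*\xrightarrow[K\to\infty]{}0 .
\end{equation}
Let $\Omega$ be the vacuum. The coherent state $\Xi(z)=e^{(a^\dagger(z)-a(z))/\eps}\Omega$ satisfies $a(f)\Xi(z)=\scp{f}{z}\Xi(z)$. So for $z\in L^2_\omega$ the potentials $V^K_z(x)=2\Re\scp{\lambda^K_x}{z}$ converge as forms. The limit is $V_z$, and
\begin{equation}\label{eq:coherent}
\scp{\psi\otimes\Xi(z)}{H_\eps\,\psi\otimes\Xi(z)}=\scp{\psi}{\big(\HH(z)+\|\sqrt\omega z\|^2\big)\psi}.
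\end{equation}
Evaluate \eqref{eq:tail} on $\psi\otimes\Xi(z)$ with $\|\sqrt\omega z\|=1$, and use homogeneity in $z$. This gives the first of the bounds
\begin{equation}\label{eq:Vbound}
\pm\sum_j(V_z-V_z^K)(x_j)\le2\delta_K\|\sqrt\omega z\|\,\TT,\qquad
\|V_z^K\|_\infty\le2\|\omega^{-1/2}\lambda^K\|\,\|\sqrt\omega z\| ;
\end{equation}
the second is Cauchy--Schwarz. Hence $\sum_jV_z(x_j)$ is infinitesimally form-bounded with respect to $\TT$, uniformly for bounded $\|\sqrt\omega z\|$, and so is $\sum_jV_\mu(x_j)$ for $\mu\in\mathscr M_\omega$. The KLMN theorem \cite[Theorem X.17]{RS75} then defines $\HH(z)$ and $\HHe(\mu)$ as self-adjoint operators with the form domain of $\HH_0$.

\subsection{Quasi-classical substitution}\label{sec:lemma}

The next lemma turns a lower bound for classical fields into a lower bound for the quantized field.

\begin{lemma}[Substitution]\label{lem:sub}\mbox{}\\
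Let $f_1,\dots,f_m\in\hh$ and $M>0$ satisfy $\|\sum_i\zeta_if_i\|^2\le M\sum_i|\zeta_i|^2$ for all $\zeta\in\CC^m$. Let $G_1,\dots,G_m\in L^\infty(\R^{dN})$ and $E\in\R$ satisfy
\begin{equation}\label{eq:classical}
\HH_0+\sum_i\Big(|\zeta_i|^2+2\Re\big(\overline{G_i}\,\zeta_i\big)\Big)\ge E\qquad\text{for all }\zeta\in\CC^m .
\end{equation}
Then there are bounded operators $D_i$ on $\FF$, with
\begin{equation}\label{eq:D}
\|D_i\Phi\|\le\sqrt{M\eps}\,\|\Phi\|,\qquad\|D_i\Phi\|\le\|a(f_i)\Phi\|,
\end{equation}
such that
\begin{equation}\label{eq:quantum}
\scp{\Psi}{\HH_0\Psi}+\sum_i\Big(\|a(f_i)\Psi\|^2+2\Re\scp{G_i\Psi}{a(f_i)\Psi}\Big)
\ge E+2\Re\sum_i\scp{G_i\Psi}{D_i\Psi}
\end{equation}
for every normalized $\Psi\in L^2(\R^{dN};\FF)$ in the form domain of $\HH_0$ and in the domains of the $a(f_i)$.
\end{lemma}

\begin{proof}
Suppose first that $\scp{f_i}{f_l}=M\delta_{il}$, and put $h=M\eps$. Then $\FF=\ell^2(\mathbb N_0)^{\otimes m}\otimes\FF'$, and $a(f_i)$ acts on the $i$-th factor as $a|p\rangle=\sqrt{hp}\,|p-1\rangle$. On the domain of $a$ define
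\[
b^\dagger|p\rangle=\sqrt{hp}\,|p+1\rangle ,
\]
and let $b$ be its adjoint. Clearly $\|b^\dagger\Phi\|=\|a\Phi\|$. The difference $D=a-b$ is given by
\[
D|0\rangle=0,\qquad D|p\rangle=\sqrt h\,\big(\sqrt p-\sqrt{p-1}\big)|p-1\rangle\quad(p\ge1).
\]
Its copy $D_i$ on the $i$-th factor therefore satisfies \eqref{eq:D}.

On $\CC$, consider a Gaussian measure with an added atom at the origin, and the functions
\[
\nu=\delta_0+\frac{e^{-|\zeta|^2/h}}{\pi h}\,\diff^2\zeta,\qquad
\phi_0=\one_{\{\zeta=0\}},\qquad
\phi_p=\one_{\{\zeta\ne0\}}\frac{\bar\zeta^{\,p-1}}{\sqrt{h^{p-1}(p-1)!}}\quad(p\ge1).
\]
The $\phi_p$ are orthonormal in $L^2(\nu)$, and $\bar\zeta\phi_p=\sqrt{hp}\,\phi_{p+1}$ for all $p\ge0$. So $J|p\rangle=\phi_p$ defines an isometry with $\bar\zeta J=Jb^\dagger$.

Apply $J$ to each of the $m$ factors. This turns $\Psi$ into a function $\zeta\mapsto\psi_\zeta\in L^2(\R^{dN};\FF')$ on $\CC^m$. Since $J$ does not act on the particles, $\psi_\zeta$ is in the form domain of $\HH_0$ for almost every $\zeta$. With all integrals taken against $\nu^{\otimes m}$, we have
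\begin{gather*}
\int\|\psi_\zeta\|^2=1,\qquad
\int\scp{\psi_\zeta}{\HH_0\psi_\zeta}=\scp{\Psi}{\HH_0\Psi},\\
\int|\zeta_i|^2\|\psi_\zeta\|^2=\|b_i^\dagger\Psi\|^2=\|a(f_i)\Psi\|^2,\\
\int\scp{\psi_\zeta}{\overline{G_i}\,\zeta_i\psi_\zeta}=\scp{G_ib_i^\dagger\Psi}{\Psi}=\scp{G_i\Psi}{(a(f_i)-D_i)\Psi}.
\end{gather*}
Taking the expectation of \eqref{eq:classical} in $\psi_\zeta$ and integrating gives \eqref{eq:quantum}.

In general, the matrix $M\delta_{il}-\scp{f_i}{f_l}$ is positive semidefinite, so it equals $\scp{g_i}{g_l}$ for some $g_i\in\CC^m$. The case just treated applies to the vectors $f_i\oplus g_i\in\hh\oplus\CC^m$. The Fock space over $\hh\oplus\CC^m$ contains $\FF$, and on this subspace $a(f_i\oplus g_i)=a(f_i)$. It remains to compress the operators $D_i$ to $\FF$, which preserves \eqref{eq:D} and \eqref{eq:quantum}.
\end{proof}

\begin{remark}[Origin of the ingredients]\mbox{}\\
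The map $J$ sets the vacuum aside, removes one quantum from the other states, and applies the Bargmann transform \cite{Bar61}. The first two operations are familiar in quantum optics \cite{OPJ13}. Realizing a weighted shift as a multiplication is classical in the theory of subnormal operators \cite{SS89}, and the last step of the proof is Naimark's dilation. The idea of shrinking each mode a little, and paying with an $\ell^1$ norm, was suggested by soft thresholding in statistics \cite{DJ94}. We are not aware of an earlier use of $b^\dagger$ for energy lower bounds.
\end{remark}

\subsection{Ground state energy}\label{sec:gse}

\begin{proof}[Proof of Theorem \ref{thm:gse}]
\emph{Upper bound.} Let $E=\inf_{z\in L^2_\omega}[\bs(\HH(z))+\|\sqrt\omega z\|^2]$. By \eqref{eq:coherent} and Proposition~\ref{pro:form}, $E\ge\bs(H_\eps)>-\infty$. Dirac masses give $\Eqc\le E$. Averaging the inequality $\HH(z)+\|\sqrt\omega z\|^2\ge E$ over $\mu\in\mathscr M_\omega$ gives $\Eqc\ge E$. Thus
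\begin{equation}\label{eq:upper}
\bs(H_\eps)\le\Eqc,\qquad\HH(z)+\|\sqrt\omega z\|^2\ge\Eqc\quad\text{for all }z\in L^2_\omega .
\end{equation}

\emph{Choice of modes.} Fix $K$ and a normalized $\Psi\in\mathscr Q$. Let $e_n(k)=(2K)^{-d/2}e^{-i\pi n\cdot k/K}$, $n\in\Z^d$, be the Fourier basis of the cube $Q=(-K,K)^d$. Set
\[
v=\omega^{-1/2}\lambda^K\in L^2(Q),\qquad
f_n=\one_{S_K}\sqrt\omega\,e_n,\qquad
G_n(X)=\sum_{j=1}^N\scp{e_n}{v_{x_j}} .
\]
By Parseval's identity, $\sum_n|f_n\rangle\langle f_n|=\one_{S_K}\omega$ and $\sum_nG_n(X)f_n=\sum_j\lambda^K_{x_j}$. Therefore
\begin{equation}\label{eq:parseval}
\sum_n\|a(f_n)\Psi\|^2\le\scp{\Psi}{\dG(\omega)\Psi},\qquad
2\Re\sum_n\scp{G_n\Psi}{a(f_n)\Psi}=\scp{\Psi}{I(\lambda^K)\Psi}.
\end{equation}
The second series converges absolutely, since $\sum_n|G_n|^2\le N^2\|v\|^2$.

Let $\Lambda\subset\Z^d$ be any finite set. Given $\zeta\in\CC^\Lambda$, the field $z=\one_{S_K}\omega^{-1/2}\sum_{n\in\Lambda}\zeta_ne_n$ belongs to $L^2_\omega$ and satisfies
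\[
\|\sqrt\omega z\|^2\le\sum_{n\in\Lambda}|\zeta_n|^2,\qquad
\sum_jV_z(x_j)=2\Re\sum_{n\in\Lambda}\overline{G_n}\,\zeta_n .
\]
So \eqref{eq:upper} implies \eqref{eq:classical} with $E=\Eqc$. Since $\omega\le K$ on $S_K$, Lemma~\ref{lem:sub} applies to $(f_n)_{n\in\Lambda}$ with $M=K$.

\emph{The error term.} Pick $u\in C_0^\infty(Q)$. Then $\scp{e_n}{u_x}=(\pi/K)^{d/2}\,\hat u(x-\pi n/K)$, and $\hat u$ is a Schwartz function. Hence
\[
L:=\sup_{x\in\R^d}\sum_n|\scp{e_n}{u_x}|<\infty,
\qquad\text{while}\qquad
\sum_n|\scp{e_n}{(v-u)_x}|^2=\|v-u\|^2 .
\]
Split $G_n$ according to $v=u+(v-u)$. For the first part use the first bound in \eqref{eq:D}. For the second part use the second bound, Cauchy--Schwarz and \eqref{eq:parseval}. This gives
\begin{align*}
\sum_{n\in\Lambda}|\scp{G_n\Psi}{D_n\Psi}|
&\le\int\sum_{n\in\Lambda}|G_n(X)|\,\|\Psi(X)\|\,\|D_n\Psi(X)\|\,\diff X\\
&\le NL\sqrt{K\eps}+N\|v-u\|\,\scp{\Psi}{\dG(\omega)\Psi}^{1/2}.
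\end{align*}

\emph{Conclusion.} This bound does not depend on $\Lambda$. Insert it in \eqref{eq:quantum}, let $\Lambda\uparrow\Z^d$, and use \eqref{eq:parseval} and \eqref{eq:tail}. Since $T\ge1+\dG(\omega)$, we obtain
\[
\scp{\Psi}{H_\eps\Psi}\ge\Eqc-2NL\sqrt{K\eps}-\big(2N\|v-u\|+\delta_K\big)\scp{\Psi}{T\Psi}.
\]
Let $\Psi$ run through a minimizing sequence for $H_\eps$. By Proposition~\ref{pro:form} and \eqref{eq:upper}, we have $\limsup\scp{\Psi}{T\Psi}\le2\Eqc+C=:C'$, a constant independent of $\eps$, $u$ and $K$. Therefore
\[
\bs(H_\eps)\ge\Eqc-2NL\sqrt{K\eps}-C'\big(2N\|v-u\|+\delta_K\big).
\]
Now let $\eps\to0$, then $u\to v$ in $L^2(Q)$, and finally $K\to\infty$.
\end{proof}

\subsection{Ground state energy: rate for the polaron}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The upper bound is in \eqref{eq:upper}. For the lower bound we use one Fourier series for each dyadic scale $s\in2^{\Z}$, as in the tight frames of \cite{DGM86}. Choose a real $\chi\in C_0^\infty(\{\frac12<|k|<2\})$ with $\sum_s\chi(k/s)^2=1$ for $k\ne0$, and set
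\[
f_{s,n}(k)=(2\pi s)^{-d/2}\chi(k/s)\,e^{-in\cdot k/s},\qquad
G_{s,n}(X)=\sum_j\scp{f_{s,n}}{\lambda_{x_j}},\qquad n\in\Z^d .
\]
Parseval's identity on $(-\pi s,\pi s)^d$ gives $\sum_n|f_{s,n}\rangle\langle f_{s,n}|=\chi(\cdot/s)^2$. These operators add up to the identity, so every finite sum $z=\sum\zeta_{s,n}f_{s,n}$ has $\|z\|^2\le\sum|\zeta_{s,n}|^2$. By \eqref{eq:upper} for this $z$, Lemma~\ref{lem:sub} applies to any finite subfamily, with $M=1$ and $E=\Eqc$.

Since $\lambda$ is homogeneous,
\[
\scp{f_{s,n}}{\lambda_x}=s^{1/2}\varphi(sx-n)=s^{-1/2}\operatorname{div}_x\big[F(sx-n)\big],
\]
where $\varphi$ and $F$ are the Fourier transforms of $\chi\lambda$ and $ik|k|^{-2}\chi\lambda$. Both are Schwartz functions, so $\sum_n(|\varphi|+|F|)(y-n)$ is bounded in $y$. For a normalized $\Psi\in\mathscr Q$, the function $\theta(X)=\scp{\Psi(X)}{D_{s,n}\Psi(X)}$ lies in $W^{1,1}(\R^{dN})$, and \eqref{eq:D} gives
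\[
|\theta(X)|\le\sqrt\eps\,\|\Psi(X)\|^2,\qquad|\nabla\theta(X)|\le2\sqrt\eps\,\|\Psi(X)\|\,\|\nabla\Psi(X)\| .
\]
For $s\le1$ use the expression with $\varphi$. For $s>1$ use the one with $F$ and integrate by parts. Uniformly in the subfamily, we get
\[
\sum_{s,n}|\scp{G_{s,n}\Psi}{D_{s,n}\Psi}|
\le C_1\sqrt\eps\,\Big(\sum_{s\le1}s^{1/2}+\|\nabla\Psi\|\sum_{s>1}s^{-1/2}\Big)
\le C_2\sqrt\eps\,\scp{\Psi}{T\Psi}.
\]

In \eqref{eq:quantum}, the sum of the $\|a(f_{s,n})\Psi\|^2$ is at most $\scp{\Psi}{\dG(1)\Psi}$. Let $n$ exhaust $\Z^d$, with $s$ in a finite set $\Sigma$. The interaction term tends to the expectation of $I\big(\lambda\sum_{s\in\Sigma}\chi(\cdot/s)^2\big)$. By \eqref{eq:LY}, this tends to the expectation of $I(\lambda)$ as $\Sigma\uparrow2^{\Z}$. Thus $H_\eps\ge\Eqc-2C_2\sqrt\eps\,T$, and we conclude along a minimizing sequence as before.
\end{proof}

\subsection{Effective Hamiltonians}

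\begin{proof}[Proof of Theorem \ref{thm:eff}]
The mean fields are bounded, since $\|z_\eps\|^2\le\scp{\Psi_\eps}{\dG(1)\Psi_\eps}$. By \eqref{eq:conv}, applied to $g$ and $ig$, they converge weakly to a vector $z_\mu$ with $\scp{g}{z_\mu}=\int\scp{g}{z}\,\diff\mu(z)$. The expectation of $\sum_jV_z(x_j)$ in a vector of the form domain is real-linear and continuous in $z$; for (P) this follows from \eqref{eq:Vbound}. Hence
\[
\HH_\eps=\HH(z_\eps),\qquad\HHe(\mu)=\HH(z_\mu).
\]
The claims on domains follow from $\|V_z\|_\infty\le2\|\lambda\|\|z\|$ for (D) and (N), and from \eqref{eq:Vbound} for (P). With $N=1$ and $U=0$, \eqref{eq:Vbound} also gives the form bound with respect to $-\Delta$.

Let $w_\eps=z_\eps-z_\mu$ and $B_\eps=\TT^{-1/2}\sum_jV_{w_\eps}(x_j)\,\TT^{-1/2}$. The bounds just used are uniform in $\eps$. So we can fix $t$ such that $\HH_\eps+t\ge\frac12\TT$ and $\HHe(\mu)+t\ge\frac12\TT$. The inverses $R_\eps$ and $R$ of these two operators satisfy
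\[
R-R_\eps=(\TT^{1/2}R_\eps)^*\,B_\eps\,\TT^{1/2}R,\qquad\|\TT^{1/2}R_\eps\|,\ \|\TT^{1/2}R\|\le2 .
\]
It suffices to show that $B_\eps\to0$ strongly, and in norm in cases (a)--(c).

Suppose that $\lambda\in\hh$. Since $w_\eps\rightharpoonup0$, the functions $V_{w_\eps}$ tend to $0$ pointwise. They are uniformly bounded, so they tend to $0$ strongly as operators. Thus $B_\eps\to0$ strongly, and in norm if $\TT^{-1/2}$ is compact, which is case (b). In case (c), $\|V_{w_\eps}\|_\infty\to0$. The same is true in case (a), because $\|V_{w_\eps}\|_\infty\le2\sum_n|\lambda_n||w_{\eps,n}|$, where each term tends to $0$ and the tails are uniformly small by Cauchy--Schwarz.

For (P), \eqref{eq:Vbound} shows that replacing $\lambda$ by $\lambda^K\in\hh$ changes $B_\eps$ by at most $2\delta_K\sup_\eps\|w_\eps\|$ in norm. The same conclusions follow by letting $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:counter}]
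Choose a set $S$ of finite positive measure on which $\omega$ and $\lambda$ are bounded and $\lambda\ne0$. Let $z=-t\one_S\lambda$, and let $\psi$ be a centered Gaussian. The Fourier transform of $|\psi|^2$ is positive, so $\scp{\psi}{V_z\psi}=-ct$ with $c>0$. Fix $t$ so large that $e:=\bs(-\Delta+V_z)<0$.

Let $|y_\eps|\to\infty$, $z_\eps=e^{-ik\cdot y_\eps}z$ and $\Psi_\eps=\Xi(z_\eps)$. Then \eqref{A2} holds. By the Riemann--Lebesgue lemma $z_\eps\rightharpoonup0$, so $\Psi_\eps\to\delta_0$. (The measure $\delta_0$ is also the Wigner measure of the family, since the expectation of $e^{i(a(g)+a^\dagger(g))}$ is $e^{2i\Re\scp{g}{z_\eps}-\eps\|g\|^2/2}\to1$.)

Now $\HH_\eps=-\Delta+V_z(\cdot-y_\eps)$ has $\bs(\HH_\eps)=e$ for every $\eps$, whereas $\HHe(\delta_0)=-\Delta$. For $\tau>|e|$, the operators $(\HH_\eps+\tau)^{-1}$ have norm $(\tau+e)^{-1}$. They cannot converge in norm to $(-\Delta+\tau)^{-1}$, whose norm is $\tau^{-1}$.
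\end{proof}

\appendix
\section{Fock space estimates}

For completeness we include the commutator argument of Lieb and Yamazaki \cite{LY58}. It uses the elementary bounds
\begin{equation}\label{eq:basic}
\|a(f)\Phi\|\le\|\omega^{-1/2}f\|\,\|\dG(\omega)^{1/2}\Phi\|,\qquad
\|a^\dagger(f)\Phi\|^2=\|a(f)\Phi\|^2+\eps\|f\|^2\|\Phi\|^2,
\end{equation}
which follow from Cauchy--Schwarz and \eqref{eq:ccr}.

\begin{proof}[Proof of Proposition \ref{pro:form}]
Suppose first that $r$ is supported in some $S_K$. Then $I(r)$ is continuous on $\mathscr Q$ by \eqref{eq:basic}. So it is enough to prove \eqref{eq:LY} on vectors $\Psi\in\mathscr Q$ with a bounded number of bosons.

Put $w^0=r/(1+|k|^2)$ and $w^l=-ik_lw^0$ for $l=1,\dots,d$. Then $r_x=w^0_x-\sum_l\partial_lw^l_x$, where $\partial_l$ acts on $x$. With $x=x_j$, integration by parts gives
\[
\scp{\Psi}{a(r_x)\Psi}=\scp{\Psi}{a(w^0_x)\Psi}
+\sum_{l=1}^d\Big(\scp{\partial_l\Psi}{a(w^l_x)\Psi}+\scp{a^\dagger(w^l_x)\Psi}{\partial_l\Psi}\Big).
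\]
We have $\sum_{l=0}^d|w^l|^2=|r|^2/(1+|k|^2)$. So \eqref{eq:basic} and the definition of $T$ give, for $a^\#=a$ or $a^\dagger$,
\[
\sum_{l=0}^d\|a^\#(w^l_x)\Psi\|^2\le\|r\|_*^2\scp{\Psi}{T\Psi},\qquad
\|\Psi\|^2+\|\nabla\Psi\|^2\le2\scp{\Psi}{T\Psi}.
\]
By Cauchy--Schwarz, $|\scp{\Psi}{a(r_{x_j})\Psi}|\le2\sqrt2\,\|r\|_*\scp{\Psi}{T\Psi}$, and \eqref{eq:LY} follows. For general $r$, this bound shows that the forms $I(r^K)$ are Cauchy, and \eqref{eq:LY} passes to the limit.

Finally, fix $K$ with $\delta_K\le\frac14$. By \eqref{eq:basic}, $\pm I(\lambda^K)\le\frac14T+4N^2\|\omega^{-1/2}\lambda^K\|^2$. Together with \eqref{eq:tail} this gives
\[
\pm I(\lambda)\le\tfrac12T+4N^2\|\omega^{-1/2}\lambda^K\|^2 .
\]
By the KLMN theorem, $H_\eps=T-C_0+I(\lambda)$ is closed on $\mathscr Q$. The same inequality gives $T\le2H_\eps+C$, with $C$ independent of $\eps$.
\end{proof}

\end{document}
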